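\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\m}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}

\title{The exponential map and the Milnor $K$-groups of wildly ramified fields}
\author{Claude}
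\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discrete valuation field of characteristic $0$ whose residue field, possibly imperfect, has odd characteristic $p$. We determine the kernel of Kurihara's exponential homomorphism from differential forms to the Milnor $K$-groups of $K$, with no hypothesis on the ramification. This solves a problem of Kurihara for odd $p$. We then compute the graded quotients of the unit filtration when $K$ shares a prime element with a subfield $L$ that has perfect residue field, as the standard higher local fields do. The field $L$ may be wildly ramified; at finitely many levels we require $K$ to contain a certain unramified extension of $L$. The answer involves invariants of $L$ which we relate to the different and give in closed form for cyclotomic fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

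\subsection{Background}
Let $K$ be a complete discrete valuation field of characteristic $0$, with residue field $k$ of characteristic $p$ and absolute ramification index $e$. The Milnor group $K_q(K)$ has a unit filtration $U^m$, which governs the ramification of abelian extensions in higher local class field theory. For $m=jp^s<pe/(p-1)$, $p\nmid j$, Bloch and Kato \cite{BK} proved the formula
\begin{equation}\label{BKformula}
\gr^mK_q(K)\cong\Coker\big(\Omega_k^{q-2}\to\Omega_k^{q-1}/B_s\oplus\Omega_k^{q-2}/B_s\big),\quad \omega\mapsto(F^sd\omega,\,jF^s\omega).
\end{equation}
Here $F$ is the inverse Cartier operator and $B_s$ is the group of higher boundaries. Beyond $pe/(p-1)$ the filtration on $K_q(K)/p$ is trivial, but the filtration on $K_q(K)$ is not.

Kurihara \cite{K1} found all the graded quotients when $e=1$ and $p>2$: they are $\Omega_k^{q-1}/B_{m-1}$. Later, for any $K$ and any $\eta$ of valuation at least $2e/(p-1)$, he constructed a homomorphism (cf. \cite{K2}, \cite[\S9.1]{K3})
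\begin{equation}\label{Kexp}
\begin{gathered}
\exp_\eta:\widehat\Omega^{q-1}_A\to\widehat K_q(K),\\
a\,db_1\wedge\dots\wedge db_{q-1}\mapsto\{\exp(\eta ab_1\cdots b_{q-1}),b_1,\dots,b_{q-1}\}.
\end{gathered}
\end{equation}
Here $A$ is the ring of integers, $a\in A$, $b_i\in A\setminus\{0\}$, and the hats denote $p$-adic completion. He posed the problem of determining its kernel completely (cf. \cite[\S9.3, Problem 1]{K3}).

The closest earlier work is that of Nakamura \cite{N2}. For $p>2$ he expressed the kernel of $\exp_p$ through the cohomology of a truncated syntomic complex, and for $p\nmid e$ he deduced both the kernel and the graded quotients. When $p\mid e$ and $k$ is imperfect, the only complete computations we know of concern particular fields with $v_p(e)=1$. They are due to Kurihara \cite{K4} and Nakamura \cite{N1}; see the list in \cite{N3}. Hiranouchi \cite{Hi} determined the graded quotients of $K_q(K)/p^n$ when $K$ contains the $p^n$th roots of unity.

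Here we solve Kurihara's problem for every $K$ with $p$ odd, and we apply the solution to fields with an arbitrarily ramified field of constants.

\subsection{Description of the results}
Assume that $p$ is odd. Fix an integer $\kappa$ with $2e/(p-1)\le\kappa\le e$. Let $\m$ be the maximal ideal of $A$, let $\Omega_{\log}$ be the algebra of logarithmic forms of $A$ (cf. \S\ref{forms}), and let $E$ be the Artin--Hasse exponential. Denote by $R\subset\m^\kappa\otimes_A\Omega^{q-1}_{\log}$ the closed subgroup generated by
\begin{equation}\label{AH}
p^r\log E(x)\otimes\dlog x\wedge\dlog y_2\wedge\dots\wedge\dlog y_{q-1},
\end{equation}
where $0\ne x\in\m$, $y_i\in K^\times$, $r\ge0$ and $p^rv(x)\ge\kappa$.

\begin{theorem*}[Thm \ref{kernel}]
Take $\kappa=\lceil 2e/(p-1)\rceil$. For every $\eta$ as in \eqref{Kexp}, we have $\exp_\eta(\omega)=0$ if and only if $\eta\otimes\omega\in R$.
\end{theorem*}

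Now let $L$ be a complete discrete valuation field of characteristic $0$ with perfect residue field $k_0$ of characteristic $p$, and fix a prime element $\pi$ of $L$. Write the valuation of the absolute different of $L$ as $e-1+\fd$, so that $\fd=0$ exactly in the tame case. Suppose that $K\supset L$ and that $\pi$ is also a prime element of $K$. Examples are $L\{\{T_1\}\}\cdots\{\{T_r\}\}$ and the completed function fields of smooth $\mathcal O_L$-schemes. By Epp's theorem \cite{Ep}, every $K$ has a finite extension of this kind.

To $(L,\pi)$ and each $m\ge1$ we attach an integer $a_m\ge0$, an element $\beta_m\in k_0$ and a monic polynomial $P_m\in k_0[F]$ (cf. \S\ref{invariants}). They are obtained from the Eisenstein polynomial of $\pi$ by a finite elimination. We call $m$ \emph{exceptional} if $P_m$ is not a power of $F$. This can happen only if $m=e/(p-1)+ie<2e+\fd$ with $i\ge1$.

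\begin{theorem*}[Thms \ref{main} and \ref{different}]
There is a finite unramified extension $L_1/L$ with the following property. If $m$ is not exceptional, or if $K\supset L_1$, then for all $q\ge2$
\[
\gr^mK_q(K)\cong\Coker\big(\Omega_k^{q-2}\to\Omega_k^{q-1}/B_{a_m}\oplus\Omega_k^{q-2}/B_\infty\big),
\]
the map being $\omega\mapsto(\beta_mF^{a_m}d\omega,\,P_m\omega)$. For $m\ge2e+\fd$ this group is $\Omega_k^{q-1}/B_{a_m}$. For all large $m$,
\begin{equation}\label{sum}
a_{m+e}=a_m+1\qquad\text{and}\qquad a_{m+1}+\dots+a_{m+e}=m-\fd .
\end{equation}
If $L/\Qp$ is finite, one can take $L_1=L(\mu_{p^\infty}(L^{\mathrm{ur}}))$.
\end{theorem*}

For $e=1$, formula \eqref{sum} is Kurihara's value $a_m=m-1$. For cyclotomic fields we have $L_1=L$, and all the invariants can be written down.

\begin{theorem*}[Thm \ref{cyclo}]
Let $L=\Qp(\zeta_{p^n})$, $\pi=\zeta_{p^n}-1$ and $m>p^n$. Write $m=J+le$ with $p^{n-1}\le J<p^n$, and put $s=v_p(J)$.
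\begin{enumerate}
\item If $l<n-s$, then $(a_m,\beta_m,P_m)=(s,\,p^s/J,\,F^s)$.
\item If $l\ge n-s$, then $a_m=l-n+2s+1$ and $\beta_m=0$. Moreover $P_m=(F-1)F^{n-l}$ if $J=p^{n-1}$ and $l\le n$, and $P_m=F^{\max(n-l,0)}$ otherwise.
\end{enumerate}
\end{theorem*}

We do not treat $p=2$. In the cases not covered by the second theorem, Theorem \ref{kernel} gives generators and relations for the filtered groups $U^\kappa/U^N$, but we claim no closed formula for their graded quotients.

Section \ref{sec-exp} determines the kernel of the exponential map. Section \ref{sec-M} encodes the result in a module that depends only on $L$, and defines the invariants. The graded quotients are computed in Section \ref{sec-formulae}. Three auxiliary calculations are deferred to the Appendix.

\subsection{Notation}
Throughout, $p$ is odd, $v$ is the normalized valuation of $K$, and $\pi$ is a prime element. Put $e_0=e/(p-1)$, and let $c\in k$ be the class of $p/\pi^e$. Milnor groups are written additively. The subgroup $U^m\subset K_q(K)$ is generated by the symbols with first entry in $1+\m^m$, and $\gr^m=U^m/U^{m+1}$. Recall that
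\[
E(x)=\exp\Big(\sum_{i\ge0}x^{p^i}/p^i\Big)=\prod_{p\nmid r}(1-x^r)^{-\mu(r)/r}.
\]

Fix elements $t_i\in A$ lifting a $p$-basis of $k$. The exterior products of the $\dlog t_i$ form a basis of $\Omega_k^\bullet$. We let $F$ raise the coefficients in this basis to the $p$th power; it lifts the inverse Cartier operator. For $0\le a\le\infty$ put $B_a=\sum_{i<a}F^id\Omega_k^\bullet$. The letter $\delta$ stands for $\dlog\pi$.

\section{The exponential map}\label{sec-exp}

In this section $K$ is arbitrary. We extend \eqref{Kexp} to logarithmic forms and show that the elements \eqref{AH} account for the whole kernel.

\subsection{The unit filtration}\label{facts}
We use three known results.

First, by \cite[\S4]{BK}, for every $m\ge1$ there is a surjection
\[
\rho_m:\Omega_k^{q-1}\oplus\delta\,\Omega_k^{q-2}\to\gr^m,\qquad x\dlog y_1\wedge\dots\wedge\dlog y_{q-1}\mapsto\{1+\pi^mx,y_1,\dots,y_{q-1}\}.
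\]
Here elements of $k$ are lifted to $A$, and $y_1=\pi$ on the second summand. Put
\[
\cN(a,\beta,P)=B_a+\delta B_\infty+\{\beta F^ad\omega+\delta P\omega:\ \omega\in\Omega_k^{q-2}\}.
\]
For $m=jp^s$, $p\nmid j$, we have (cf. \cite[\S4]{BK} and \cite[\S15.0 (iv)]{N3})
\begin{equation}\label{BKkernel}
\ker\rho_m=\begin{cases}\cN(s,1/j,F^s)&\text{if }m<pe_0,\\ \cN(s,1/j,F^s+cF^{s-1})&\text{if }m=pe_0.\end{cases}
\end{equation}
The first case is \eqref{BKformula}, as one sees by taking $\omega\in B_\infty$ there.

Second, the kernel of $F-1:\Omega_k^j\to\Omega_k^j/B_1$ is generated by the forms $\dlog y_1\wedge\dots\wedge\dlog y_j$ (cf. \cite[Theorem 2.1]{BK}).

Third, $K_q(K)/U^1\cong K_q(k)\oplus K_{q-1}(k)$ has no $p$-torsion \cite{Iz}. We have $pU^m\subset U^{m+1}$, and $pU^m=U^{m+e}$ for $m>e_0$. Hence $\widehat U^m=\varprojlim_N U^m/U^N$ is a subgroup of $\widehat K_q(K)$.

\subsection{Differential forms and Frobenius}\label{forms}
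Let $C\subset A$ be the Cohen subring containing the $t_i$, and put $\fS=C[[X]]$. Let $\varphi$ be the Frobenius lift on $\fS$ with $\varphi(t_i)=t_i^p$ and $\varphi(X)=X^p$. The minimal polynomial of $\pi$ over $C$ is $f=X^e-pu$ with $u\in\fS^\times$, and $A=\fS/(f)$.

Let $\Omega$ be the $p$-adically completed de Rham complex of $C$. Put
\[
\Omega_j=X^j(\Omega\oplus\dlog X\wedge\Omega),\qquad\Omega_\fS=\prod_{j\ge0}\Omega_j .
\]
We let $F$ act by $\varphi$ on coefficients and fix $\dlog t_i$ and $\dlog X$. Then $dF=pFd$. Substituting $X=\pi$ maps $\Omega_\fS$ onto $\tO=A\otimes_C(\Omega\oplus\delta\Omega)$. We define
\[
\Omega_{\log}=\tO/(df(\pi)\wedge\tO).
\]
It receives a map from $\widehat\Omega_A$ and contains $\dlog y$ for every $y\in K^\times$.

We will also evaluate at $\pi$ series $\sum g_j$ with $g_j\in\Omega_j[1/p]$ whose denominators are bounded by a polynomial in $j$. For such a series $g$ with $g_0=0$, put
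\[
H(g)=\sum_{i\ge0}p^{-2i}F^ig,\qquad\text{so that}\qquad dH(g)=\sum_{i\ge0}p^{-i}F^idg.
\]
The value $dh(\pi)$ depends only on $h$ modulo $f^2$. We will often use
\begin{equation}\label{modf2}
X^{(r+1)e}\equiv(pu)^r\big(pu+(r+1)f\big)\pmod{f^2}.
\end{equation}

\begin{lemma}\label{Cartier}
We have $\Omega_j=\Omega_j'\oplus F\Omega_{j/p}$, where $\Omega'_j$ is an acyclic subcomplex and the second summand is absent if $p\nmid j$. The operator $F$ is injective modulo $p$. On $\Omega_k$ we have $\ker d=B_1\oplus F\Omega_k$, the sum defining $B_\infty$ is direct, and $F$ is injective on $\Omega_k/B_\infty$.
\end{lemma}

\begin{proof}
The ring $C$ is the completed direct sum of the $\varphi(C)t^\alpha$ with $0\le\alpha_i<p$. Let $\Omega_j'$ be the part of $\Omega_j$ where $(j,\alpha)\not\equiv0\pmod p$. Modulo $p$, the differential on the $\alpha$-part is multiplication by $j\dlog X+\sum\alpha_i\dlog t_i$. So $\Omega_j'$ is acyclic modulo $p$, and hence acyclic. The same decomposition of $\Omega_k$ gives the remaining assertions.
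\end{proof}

\subsection{The map $\exp$}

\begin{prop}\label{exp}
There is a continuous homomorphism $\exp:\m^\kappa\otimes\Omega_{\log}^{q-1}\to\widehat U^\kappa$ with
\[
a\otimes\dlog y_1\wedge\dots\wedge\dlog y_{q-1}\mapsto\{\exp a,y_1,\dots,y_{q-1}\}\qquad(y_i\in K^\times).
\]
It kills $R$, and it maps $\m^m\otimes\Omega_{\log}^{q-1}$ onto $U^m/U^N$ for $\kappa\le m\le N$. For $\eta\in\m^\kappa$ we have $\exp_\eta(\omega)=\exp(\eta\otimes\omega)$.
\end{prop}

\begin{proof}
Define $\exp$ on $\m^\kappa\tO$ by the displayed formula, with the $y_i$ taken among $\pi$ and the $t_i$. For $z\in1+\m$ we have $\{z,y,y\}=\{z,y,-1\}=0$. Hence $\exp$ is compatible with multiplication by $\delta$ and by the $\dlog t_i$.

Let $q=2$. If $\omega=a\,d\pi+\sum a_i\dlog t_i$, then $\exp(\eta\omega)=\exp_\eta(\omega)$ by \eqref{Kexp}. The form $df(\pi)$ vanishes in $\widehat\Omega^1_A$, so $\exp$ kills $\m^\kappa df(\pi)$. Taking $\omega=a\dlog y$ with $y\in A^\times$ gives the displayed formula. The case of general $q$ follows by treating one entry at a time, and it implies the comparison with $\exp_\eta$.

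Surjectivity follows from that of the $\rho_m$. Finally $r\{1-x^r,x\}=0$, so $\{E(x),x\}=0$ in $\widehat U^1$. Thus $\exp$ kills \eqref{AH}.
\end{proof}

\subsection{The map $\fs$}
Put $\cU=X^\Z\,\fS^\times$. For $y\in\cU$ let $\ell(y)=\frac1p\log(y^p/\varphi(y))\in\fS$. Then $d\ell(y)=(1-F)\dlog y$. For a tuple $y=(y_1,\dots,y_q)$ in $\cU$, write $\dlog y$ for the exterior product of the $\dlog y_i$, and put
\[
\fs(y)=\sum_{i=1}^q(-1)^{i-1}\ell(y_i)\,F\dlog(y_1,\dots,y_{i-1})\wedge\dlog(y_{i+1},\dots,y_q).
\]
This is the expression that occurs in the formulae of Br\"uckner and Vostokov and in Kato's syntomic symbol \cite{Ka}. Kurihara \cite{K1,K4} and Nakamura \cite{N2} also use that symbol to study Milnor groups. The map $\fs$ is multilinear, and
\begin{equation}\label{ds}
d\fs(y)=(1-F)\dlog y.
\end{equation}

\begin{lemma}\label{Steinberg}
Modulo $d\Omega_\fS$, the map $\fs$ is skew-symmetric and vanishes when $y_i+y_{i+1}=1$ for some $i$.
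\end{lemma}

\begin{proof}
See \S\ref{app1}.
\end{proof}

Let $z\in1+(p,X^\kappa)\fS$, and let $y$ be a $(q-1)$-tuple. We have
\[
\fs(z,y)=\ell(z)\dlog y-F\dlog z\wedge\fs(y).
\]
Together with \eqref{ds}, this gives
\begin{equation}\label{slog}
(1-F/p)(\log z\,\dlog y)=\fs(z,y)+d\big(p^{-1}\varphi(\log z)\,\fs(y)\big).
\end{equation}
Since $\frac1r\binom ri=\frac1i\binom{r-1}{i-1}$, the binomial formula shows that
\begin{equation}\label{logz}
\log z\in p\fS+\sum_{r\ge0}p^{-r}X^{\kappa p^r}\fS.
\end{equation}

\subsection{The kernel of $\exp$}
For $j\ge1$ let $\epsilon(j)$ be the least $r\ge0$ with $p^rj\ge\kappa$. Let $\widetilde R\subset\m^\kappa\tO$ be the closed subgroup generated by $\m^\kappa df(\pi)\wedge\tO$ and by the forms
\[
p^{\epsilon(j)}\,dH(g)(\pi)\qquad(j\ge1,\ g\in\Omega_j).
\]

\begin{lemma}\label{relations}
\begin{enumerate}
\item The image of $\widetilde R$ in $\m^\kappa\otimes\Omega_{\log}$ lies in $R$.
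\item We have $dh(\pi)\in\widetilde R$ if $h\in p^2\Omega_\fS$, or if $h=H(g)$ with $g\in p^{-r}X^{\kappa p^r}\Omega_\fS$ and $r\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $C/p^r$ is generated by the elements $a=b^{p^r}t^\alpha$ with $b\in C^\times$. Modulo $p^r$ we have $\varphi^i(a)\equiv a^{p^i}$ and $F\dlog a\equiv\dlog a$. So for $g=aX^j$ and $x=a\pi^j$,
\[
p^{\epsilon(j)}dH(g)(\pi)\equiv p^{\epsilon(j)}\log E(x)\dlog x\pmod{p^r\m^\kappa\tO}.
\]
Now multiply by products of $\delta$ and the $\dlog t_i$, and let $r\to\infty$.

(2) For $a\ge\kappa$ put $\mathfrak b_a=X^a(p,X^e)\Omega_\fS=X^af\Omega_\fS+X^{a+e}\Omega_\fS$. By \eqref{modf2},
\begin{equation}\label{ba}
p^{-r}X^{a+(r+1)e}\Omega_\fS\subset\mathfrak b_a\pmod{f^2}.
\end{equation}
We claim that $dh(\pi)\in\widetilde R$ for $h\in\mathfrak b_\kappa$. This is clear for $h\in X^af\Omega_\fS$. For $h\in X^{a+e}\Omega_\fS$ we have $dH(h)(\pi)\in\widetilde R$. Since $p^i\ge2i+1$, \eqref{ba} shows that $p^{-2i}F^ih\in\mathfrak b_{ap^i}$ modulo $f^2$. Hence $d\mathfrak b_a(\pi)\subset\widetilde R+d\mathfrak b_{a+1}(\pi)$, and the claim follows on letting $a\to\infty$.

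The congruence $p^2u^2\equiv X^e(X^e-2f)$ modulo $f^2$ now settles the case $h\in p^2\Omega_\fS$. For $h=H(g)$, the case $r=0$ holds by definition. If $r\ge1$, then
\[
\kappa(p^{r+i}-1)\ge\kappa(p-1)(r+i)\ge2e(r+i)\ge(r+2i+1)e.
\]
By \eqref{ba}, every term $p^{-2i}F^ig$ therefore lies in $\mathfrak b_\kappa$ modulo $f^2$.
\end{proof}

\begin{thm}\label{kernel}
For every $N\ge\kappa$, the map $\exp$ induces an isomorphism of filtered groups
\[
\m^\kappa\tO^{q-1}/(\widetilde R+\m^N\tO^{q-1})\ \cong\ U^\kappa/U^N.
\]
The kernel of $\exp$ on $\m^\kappa\otimes\Omega_{\log}^{q-1}$ is $R$. In particular, for $\eta\in\m^\kappa$ the kernel of $\exp_\eta$ consists of the $\omega$ with $\eta\otimes\omega\in R$.
\end{thm}

\begin{proof}
By Proposition \ref{exp} and Lemma \ref{relations} (1), only the injectivity of the first map remains to be proved. Suppose that $\omega\in\m^\kappa\tO^{q-1}$ maps to zero in $U^\kappa/U^N$. Modulo $\m^N$, write $\omega$ as a finite sum of terms $\log z(\pi)\dlog y(\pi)$. Here $z\in1+X^\kappa\fS$, and the entries of $y$ are among $X$ and the $t_i$.

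The map $\cU\to K^\times/(1+\m^N)$ is surjective, with kernel $1+(f,X^N)\fS$. Every pair $(x,1-x)$ in $K^\times$ lifts to a pair of the same form in $\cU$. So the kernel of $\cU^{\otimes q}\to K_q(K)/U^N$ is generated by Steinberg tensors and by tensors with an entry in $1+(f,X^N)\fS$. By Lemma \ref{Steinberg}, we may add finitely many pairs $(z,y)$ with $z\in1+(f,X^N)\fS$ so that $\sum\fs(z,y)\in d\Omega_\fS$.

Put $\lambda=\sum\log z\,\dlog y=\sum_j\lambda_j$. Then $\lambda(\pi)\equiv\omega$ modulo $\m^N$, and it suffices to show that $\lambda(\pi)\in\widetilde R$. All the $z$ lie in $1+(p,X^\kappa)\fS$, because $\kappa\le e$. By \eqref{slog} and \eqref{logz},
\[
\lambda_j\in p\Omega_j\quad(j<\kappa),\qquad(1-F/p)\lambda=d(g+g^\sharp),
\]
where $g\in\bigoplus_{j<\kappa}\Omega_j$ and $g^\sharp\in\sum_{r\ge0}p^{-r}X^{\kappa p^r}\Omega_\fS$.

For $\xi\in\Omega_\fS$ we have $(1-F/p)(p^2d\xi)=d(p^2\xi-F\xi)$, and $p^2d\xi(\pi)\in\widetilde R$. We may therefore replace a term $F\xi$ of $g$ by $p^2\xi$. Do this for $j=\kappa-1,\dots,1$ in turn, and then by $p$-adic approximation for $j=0$. By Lemma \ref{Cartier}, we arrive at $g_j\in\Omega_j'$ for all $j$.

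If $jp^i<\kappa$, the component of $\lambda_{jp^i}$ in the direct summand $F^i\Omega_j'$ is now $p^{-i}F^idg_j$. It is divisible by $p$, so $dg_j\in p^{i+1}\Omega_j'$.

For $j=0$ this holds for all $i$, so $dg_0=0$. Then $F\lambda_0=p\lambda_0$, which forces $\lambda_0=0$. For $0<j<\kappa$ we obtain $dg_j\in p^{\epsilon(j)}\Omega'_j$. Since $\Omega_j'$ is acyclic, $dg_j=p^{\epsilon(j)}dg_j'$ with $g_j'\in\Omega_j$. Thus
\[
\lambda=\sum_{0<j<\kappa}p^{\epsilon(j)}dH(g_j')+dH(g^\sharp),
\]
and $\lambda(\pi)\in\widetilde R$ by Lemma \ref{relations} (2).
\end{proof}

\section{The module $M$}\label{sec-M}

From now on $\kappa=e$, and $K\supset L$ are as in the Introduction. Let $W=W(k_0)$, with Frobenius $\sigma$. Then $W\subset C$, $f\in W[X]$ and $v(\pi f'(\pi))=e+\fd$. We separate the roles of $L$ and $k$ in Theorem \ref{kernel} by means of a module modelled on Bloch's typical curves in $K$-theory \cite{Bl}.

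\subsection{Definition of $M$}
Let $\cR=W[F]\oplus W[F]d$ be the ring with relations
\[
Fb=\sigma(b)F,\qquad db=bd\quad(b\in W),\qquad d^2=0,\qquad dF=pFd.
\]
It acts on $\Omega$ on the left. Fix an integer $N$, as large as required, and form the right $\cR$-module
\[
\cF=(\m_L^e/\m_L^N)\otimes_W(\cR\oplus\delta\cR).
\]
It is graded by $\deg\delta=\deg d=1$, and $\delta$ acts on the left with $\delta^2=0$. Its elements are sums of terms $aF^i$, $aF^id$, $a\delta F^i$ and $a\delta F^id$. We say that such a term has \emph{level} $v(a)$ and \emph{weight} $i$. The level defines a filtration $U^m$.

For a series $h=\sum h_iF^i$ with $h_i\in W[1/p][X]$, put
\[
Dh=\sum_i\big(\pi h_i'(\pi)\,\delta F^i+p^ih_i(\pi)\,F^id\big).
\]
The map $D$ is right $W[F]$-linear and depends only on the $h_i$ modulo $f^2$. Let $\cH$ be the right $W[F]$-module generated by
\[
p^2X^j\quad(j\ge0)\qquad\text{and}\qquad H_j=p^{\epsilon(j)}\sum_{i\ge0}p^{-2i}X^{jp^i}F^i\quad(j\ge1).
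\]
The images of these generators in $\cF^1$ are
\begin{equation}\label{gens}
p^2\pi^j(j\delta+d)\qquad\text{and}\qquad DH_j=\sum_{i\ge0}p^{\epsilon(j)-i}\pi^{jp^i}F^i(j\delta+d).
\end{equation}
Define a submodule $\cL\subset\cF$ by $\cL^0=0$, $\cL^1=D\cH$ and $\cL^2=\cL^1d+\delta\cL^1$. Put $M=\cF/\cL$.

By \eqref{modf2}, $X^{ep^i}\in p^{p^i}W[X]$ modulo $f^2$ for $i\ge1$. Therefore
\begin{equation}\label{deep}
p^{1-2i}X^{ep^i}\in p^2W[X]\pmod{f^2}\qquad(i\ge1).
\end{equation}

\begin{prop}\label{tensor}
All the terms $a\delta F^i$ with $v(a)\ge2e+\fd$ lie in $\cL$. The map $\exp$ identifies the degree $q-1$ part of $M\otimes_\cR\Omega$ with $U^e/U^N\subset K_q(K)/U^N$, and the image of $U^mM\otimes_\cR\Omega$ with $U^m/U^N$.
\end{prop}

\begin{proof}
Applying \eqref{deep} to $pH_j$ gives $D(pX^j)\in\cL$ for $j\ge e$. Hence $\cL$ contains $D(pfg)=p\pi f'(\pi)g(\pi)\delta$ for all $g\in W[X]$. This is the first assertion.

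We have $\cF\otimes_\cR\Omega=\m^e\tO/\m^N\tO$. The elements $DH_j\otimes\omega$ and $\delta DH_j\otimes\omega$ give the generators of $\widetilde R$ attached to $g=X^j\omega$ and $g=-X^j\dlog X\wedge\omega$. By the first assertion and Lemma \ref{relations} (2), the image of $\cL\otimes\Omega$ is the image of $\widetilde R$. Now apply Theorem \ref{kernel}.
\end{proof}

\subsection{The invariants $a_m$, $\beta_m$ and $P_m$}\label{invariants}
Let $\theta$ be the additive operator on $\cF^1\oplus\cF^2$ that kills the terms of weight $0$ and is otherwise given by
\[
a\delta F^i\mapsto pa\delta F^{i-1},\qquad aF^id\mapsto aF^{i-1}d,\qquad a\delta F^id\mapsto a\delta F^{i-1}d.
\]
It plays the role of the transfer on curves.

\begin{lemma}\label{theta}
We have $\theta\cL\subset\cL$.
\end{lemma}

\begin{proof}
See \S\ref{app2}.
\end{proof}

For $e\le m<N$, use $\pi^m$ to identify $\gr^m\cF$ with $\overline\cR\oplus\delta\overline\cR$, where $\overline\cR=\cR/p$. Let $\cN_m=\gr^m\cL$ be the module of leading terms of level $m$. It does not depend on $N$.

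\begin{prop}\label{shape}
We have $\cN_m^2=\gr^m\cF^2$, and hence $M^2=0$. There are an integer $a_m\ge0$, an element $\beta_m\in k_0$ and a monic $P_m\in k_0[F]$ such that
\[
\cN_m^1=(\delta P_m+\beta_mF^{a_m}d)\,k_0[F]\ \oplus\ \bigoplus_{i<a_m}k_0F^id.
\]
If $m\ge2e+\fd$, then $P_m=1$ and $\beta_m=0$. If $m$ is exceptional, then $e_0\in\Z$, $m\equiv e_0\pmod e$ and $P_m=F^r(F-\gamma^{p-1})$ for some $r\ge0$ and some $\gamma\ne0$ in the residue field of $L(\zeta_p)$.
\end{prop}

\begin{proof}
We first exhibit leading terms from \eqref{gens}. Suppose $e\le m\le pe_0$, and write $m=jp^s$ with $p\nmid j$. Then $DH_j$ has level $m$. Its leading term is $F^s(j\delta+d)$ if $m<pe_0$, and $(F^s+cF^{s-1})(j\delta+d)$ if $m=pe_0$. Suppose next that $pe_0<m<2e$, and write $m-e=jp^s$ with $p\nmid j$. Then $DH_j$ has level $m$ and leading term $cF^s(j\delta+d)$. Finally, multiplication by $p$ gives $c\,\cN_m\subset\cN_{m+e}$.

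The $\delta$-components of $\cN_m^1$ thus form a nonzero right ideal $P_mk_0[F]$. Regard $P_m$ as an additive polynomial. It is a left factor of a scalar multiple of $F^s$ or, when $m\equiv pe_0\pmod e$, of $F^s+cF^{s-1}$. So it has one root or $p$ roots. In the second case the roots lie in $k_0((-c)^{1/(p-1)})$, which is the residue field of $L(\zeta_p)$.

A right $k_0$-subspace of $k_0[F]d$ that is stable under $\theta$ is spanned by the $F^id$ with $i<a$, for some $a\le\infty$. By Lemma \ref{theta} this applies to $\cN_m^1\cap k_0[F]d$, and it defines $a_m$. Only finitely many of the elements \eqref{gens} are nonzero in $\cF$, and $dF^i=p^iF^id$. Hence the $d$-terms of $\cL^1$ have bounded weight, and $a_m<\infty$.

If $\delta P_m+Qd\in\cN_m$, then applying $\theta$ shows that $\deg Q\le a_m$. So we may take $Q=\beta_mF^{a_m}$. The space $\cN_m^2$ is $\theta$-stable and contains $\delta P_mF^id$ for every $i$, so it is all of $\delta k_0[F]d$. The assertion for $m\ge2e+\fd$ follows from Proposition \ref{tensor}.
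\end{proof}

For $m<e$ we define the three invariants by \eqref{BKkernel}. An unramified extension of $L$ replaces $\cF$, $\cL$ and $M$ by their tensor products with the new Witt ring. The invariants are therefore unchanged.

\begin{remark}\normalfont
The invariants are computed from \eqref{gens} one level at a time. Suppose we have finitely many generators of $U^m\cL^1$ over $W[F]$. Euclid's algorithm in $k_0[F]$ gives $\cN_m^1$ and the relations among their leading terms. Lifts of these relations, together with $p$ times the given generators, generate $U^{m+1}\cL^1$. Theorem \ref{different} tells us when to stop.
\end{remark}

\subsection{Truncation by the weight}
Let $Q_w$ be the quotient of $M^1$ by the terms of weight at least $w$, with $N$ large in terms of $w$. Lengths are taken over $W$.

\begin{lemma}\label{length}
As $w\to\infty$, we have $\len Q_w=\sum_{i<w}(ie+\fd+1)+O(1)$.
\end{lemma}

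\begin{proof}
See \S\ref{app2}.
\end{proof}

\section{Deduction of the formulae}\label{sec-formulae}

We first show that tensoring with $\Omega$ creates no new leading terms, which gives the graded quotients. We then count lengths to obtain \eqref{sum}. In the cyclotomic case, \eqref{sum} shows that the relations coming from roots of unity are the only further ones.

\subsection{The graded quotients}
Consider the following condition on $L$:
\begin{itemize}
\item[$(*)$] For every $m\ge e$, the roots of $P_m$ lie in $k_0$, and the natural map
\[
U^{m+1}M^1/(1-F)\to U^mM^1/(1-F)
\]
between the cokernels of $1-F$ is injective.
\end{itemize}
For $m\ge2e+\fd$ the operator $F$ is zero on $\gr^mM^1$. So $(*)$ does not depend on $N\ge2e+\fd$.

\begin{prop}\label{flat}
If $L$ satisfies $(*)$, then $\ker\rho_m=\cN(a_m,\beta_m,P_m)$ for all $m$ and $q$.
\end{prop}

\begin{proof}
The module $\gr^mM\otimes\Omega$ is the quotient of $\Omega_k\oplus\delta\Omega_k$ by $\cN(a_m,\beta_m,P_m)$. By Proposition \ref{tensor}, it suffices to show that for every $m\ge e$ the connecting map
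\[
\partial:\Tor_1^\cR(\gr^mM,\Omega)\to U^{m+1}M\otimes_\cR\Omega
\]
vanishes. Since $\Omega$ has no $p$-torsion, the source of $\partial$ is the kernel of
\[
\cN_m\otimes_{\overline\cR}\Omega_k\to\Omega_k\oplus\delta\Omega_k.
\]
Drop the index $m$ from the invariants, and put $x=\delta P+\beta F^ad$. An element of this kernel has the form
\[
\tau=x\otimes\omega+\sum_{i<a}F^id\otimes\omega_i+\sum_i\delta F^id\otimes\xi_i,
\]
where $\beta F^ad\omega+\sum F^id\omega_i=0$ and $P\omega+\sum F^id\xi_i=0$.

Suppose that $\omega\in B_\infty$. Then $x\otimes\omega$ can be absorbed into the last sum, so we may assume $\omega=0$. By Lemma \ref{Cartier}, all the $\omega_i$ and $\xi_i$ are closed, and so they lie in $d\Omega_k+F\Omega_k$. Since $d^2=dF=0$ in $\overline\cR$, we get $\tau=0$. In general $P\omega\in B_\infty$. If $P$ is a power of $F$, this forces $\omega\in B_\infty$, and we are done.

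Now let $P=F^r(F-\gamma^{p-1})$ with $\gamma\in k_0^\times$, and write $\omega=\gamma\overline\nu$. Then $(F-1)\overline\nu\in B_\infty=B_1+(F-1)B_\infty$. By \S\ref{facts}, $\overline\nu$ is congruent modulo $B_\infty$ to a sum of forms $\dlog y$. Lift the tuples $y$ to $C^\times$, and put $\nu=\sum\dlog y$ and $\xi=\sum\fs(y)$. By \eqref{ds},
\[
d\nu=0,\qquad(1-F)\nu=d\xi.
\]
Let $Y$ be the left $\cR$-module defined by these two relations on generators $\nu$ and $\xi$, of degrees $0$ and $-1$. It maps to $\Omega$. It equals $W\nu\oplus\cR\xi$, so it has no $p$-torsion.

As $\gamma$ is a root of $P$, there are $b_i\in k_0$ with $P(\gamma\nu)+\sum F^id(b_i\xi)=0$ in $Y/p$. Thus
\[
x\otimes\gamma\nu+\sum_i\delta F^id\otimes b_i\xi
\]
is an element of degree $1$ of $\Tor_1^\cR(\gr^mM,Y)$. By the case $\omega\in B_\infty$, its image is $\tau$. So it is enough to show that $U^{m+1}M\otimes Y\to U^mM\otimes Y$ is injective in degree $1$.

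Let $V$ be $U^mM$ or $U^{m+1}M$. Since $V^2=0$,
\[
(V\otimes Y)^1=V^1/\big(V^0d+V^1(1-F)\big)=V^1/(1-F).
\]
The second equality holds because $F$ is nilpotent on $V^0d$. The required injectivity is therefore $(*)$.
\end{proof}

\begin{lemma}\label{L1}
Condition $(*)$ holds for some finite unramified Galois extension $L_1/L$. If $L/\Qp$ is finite, it holds for $L_1=L(\mu)$, where $\mu=\mu_{p^\infty}(L^{\mathrm{ur}})$.
\end{lemma}

\begin{proof}
Put $\overline M=M\otimes_WW(\overline k_0)$. Each $\gr^m\overline M{}^1$ is an extension of a finite-dimensional space by a space on which $F=0$. Hence $1-F$ is surjective on it, with finite kernel. So the $F$-fixed elements of $\overline M{}^1$ form a finite group, and those in $U^m$ map onto those in $\gr^m$. Choose $L_1$ such that all these elements, and the roots of the $P_m$, are defined over it. The snake lemma gives $(*)$ for $L_1$.

For the second assertion we may assume that $\mu\subset L$. If there is an exceptional level, then $p-1$ divides $e$, so $\zeta_p\in\mu$. Thus the roots of all the $P_m$ lie in $k_0$. Let $t$ be the number of exceptional levels.

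Apply Proposition \ref{tensor} with $K=L$, so that $\Omega=W$. The group $\gr^mM^1/(1-F)\cong k_0/P_mk_0$ has order $p$ if $m$ is exceptional, and is trivial otherwise. Hence $(*)$ holds if and only if $M^1/(1-F)\cong U^eK_2(L)/U^N$ has order $p^t$. By \eqref{BKkernel} we have $U^1K_2(L)=U^eK_2(L)$. By Moore's theorem \cite[Appendix]{Mi} we have $\widehat K_2(L)\cong\mu$. So $(*)$ is equivalent to $|\mu|=p^t$.

Both sides of this equality are unchanged by finite unramified extensions of $L$. It holds for one such extension by the first assertion, and hence for $L$.
\end{proof}

\begin{thm}\label{main}
If $m$ is not exceptional, or if $K\supset L_1$, then $\ker\rho_m=\cN(a_m,\beta_m,P_m)$ for all $q\ge2$.
\end{thm}

\begin{proof}
If $K\supset L_1$, apply Proposition \ref{flat} over $L_1$. In general $\cN(a_m,\beta_m,P_m)\subset\ker\rho_m$, by \eqref{BKkernel} and Proposition \ref{tensor}.

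Let $P_m=F^r$ and $\alpha+\delta\alpha'\in\ker\rho_m$. Let $k'$ be the residue field of $KL_1$. By the first case there is $\omega\in\Omega_{k'}^{q-2}$ with
\[
\alpha\equiv\beta_mF^{a_m}d\omega\pmod{B_{a_m}},\qquad\alpha'\equiv F^r\omega\pmod{B_\infty}.
\]
Choose $b$ in the residue field of $L_1$ with $\mathrm{Tr}_{k'/k}(b)=1$. The trace commutes with $F$ and $d$, and $db=0$. So the same congruences hold over $k$ with $\mathrm{Tr}_{k'/k}(b\omega)$ in place of $\omega$.
\end{proof}

\begin{remark}\normalfont
Some hypothesis is needed at the exceptional levels. If $L/\Qp$ is finite and contains $\zeta_p$ but not $\mu$, the count in Lemma \ref{L1} shows that the formula fails for $K=L$, $q=2$ and some $m$.
\end{remark}

\subsection{The different}
Put $A_m=a_{m+1}+\dots+a_{m+e}$.

\begin{thm}\label{different}
For $m\ge2e+\fd$ we have $a_{m+e}\ge a_m+1$ and $A_m\le m-\fd$. Both are equalities for large $m$. If $A_m=m-\fd$ for some $m\ge2e+\fd$, then $a_{m'+e}=a_{m'}+1$ for all $m'>m$.
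\end{thm}

\begin{proof}
Let $m\ge2e+\fd$. All $\delta$-terms of level at least $m$ lie in $\cL$, so the first family in \eqref{gens} gives $a_m\ge1$. For the same reason there is $x\in\cL^1$ of level $m$, with leading term $F^{a_m-1}d$ and with no $\delta$-terms. Then $xF$ has level $m+e$ and leading term $cF^{a_m}d$. Hence $a_{m+e}\ge a_m+1$, and $A_m-m$ is nondecreasing.

The space $\gr^mM^1$ has a basis consisting of the $\delta F^i$ with $i<\deg P_m$ and the $F^id$ with $i\ge a_m$. Since $\sum\deg P_m<\infty$, we have
\[
\len Q_w\le\Sigma_w+O(1),\qquad\Sigma_w=\sum_{m\ge e}\max(w-a_m,0).
\]
Fix $m\ge2e+\fd$. For large $i$,
\[
\#\{m'\ge e:\ a_{m'}\le i\}\le(m-e+1)+\sum_{m<m'\le m+e}(i+1-a_{m'})=ie+m+1-A_m.
\]
Summing over $i<w$ gives
\begin{equation}\label{Sigma}
\Sigma_w\le\sum_{i<w}(ie+m+1-A_m)+O(1).
\end{equation}
Comparison with Lemma \ref{length} yields $A_m\le m-\fd$. Thus $A_m-m$ is eventually constant, and $a_{m+e}=a_m+1$ for large $m$. For large $m$, \eqref{Sigma} is then an equality. It remains to prove that $\len Q_w\ge\Sigma_w-O(1)$.

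Let $Z\subset\cF^1$ be the span of the terms $aF^id$ with $i\ge w$, and put $Q'=\cF^1/(\cL^1+Z)$. The kernel of $Q'\to Q_w$ is the image of $M^1F^w$. The map $x\mapsto xF^w$ sends every $d$-term into $Z$. So this kernel has length at most $\sum\deg P_m$.

Let $m_w$ be the least $m\ge e$ with $a_m>w$. For $m<m_w$ we have $\cN_m\cap\gr^mZ=0$, and therefore $\gr^m(\cL^1+Z)=\cN_m^1\oplus\gr^mZ$. Since $a_m=m/e+O(1)$, it follows that
\[
\len Q'\ge\sum_{e\le m<m_w}(w-a_m)=\Sigma_w-O(1).
\]
This proves $A_m=m-\fd$ for large $m$. The last assertion follows from the monotonicity of $A_m-m$.
\end{proof}

\subsection{Cyclotomic fields}
Let $L=\Qp(\zeta)$, where $\zeta$ has order $p^n$, and let $\pi=\zeta-1$. Then
\[
e_0=p^{n-1},\qquad c=-1,\qquad\fd=(n-1)e-p^{n-1}+1,\qquad L_1=L.
\]
Write $m\ge e_0$ as $J+le$ with $p^{n-1}\le J<p^n$, and put $s=v_p(J)$. Define $\Pi_{i,l}=(F-1)F^{i-l}$ if $J=e_0$ and $1\le l\le i$, and $\Pi_{i,l}=F^{\max(i-l,0)}$ otherwise.

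\begin{thm}\label{cyclo}
Let $m>p^n$. Then
\[
(a_m,\beta_m,P_m)=\begin{cases}(s,\ p^s/J,\ F^s)&\text{if }l<n-s,\\ (l-n+2s+1,\ 0,\ \Pi_{n,l})&\text{if }l\ge n-s.\end{cases}
\]
\end{thm}

\begin{proof}
Take $q=2$, and let $K$ be the completion of $L(T)$ for the Gauss valuation, so that $k=\mathbb F_p(T)$. By Theorem \ref{main}, the $\delta$-components of $\ker\rho_m$ form $P_mk$, and $\ker\rho_m\cap\Omega_k^1=B_{a_m}$. Hence $\ker\rho_m$ determines the three invariants. Steps 1 and 2 follow the method of Hiranouchi \cite{Hi}.

\emph{Step 1: divisibility by powers of $p$.} Put $\psi(j)=\min(pj,j+e)$. Multiplication by $p$ maps $\gr^j$ to $\gr^{\psi(j)}$. On forms it acts by $F$, $F-1$ or $-1$, according as $j<e_0$, $j=e_0$ or $j>e_0$. So $m$ is a value of $\psi^i$ exactly when $l\ge i-s$, and then $p^i$ acts on forms by $\pm\Pi_{i,l}$. We claim that for $i\le n$ and all $m\ge1$,
\begin{equation}\label{strict}
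p^iK_2(K)\cap U^m=p^iU^j,\quad\text{where $j\ge1$ is least with }\psi^i(j)\ge m.
\end{equation}
Let $i=1$. For $m>pe_0$ we have $U^m=pU^{m-e}$. For $m\le pe_0$, use that $K_2(K)/U^1$ has no $p$-torsion and that $p$ is injective on $\gr^j$ for $j<e_0$, by \eqref{BKkernel}.

By Suslin's theorem \cite{Su}, the $p$-torsion of $K_2(K)$ is $\{\zeta_p,K^\times\}$, which lies in $p^{n-1}K_2(K)$. So $py\in p^iK_2(K)$ implies $y\in p^{i-1}K_2(K)$ for $i\le n$. The claim follows by induction.

\emph{Step 2: an upper bound for $\ker\rho_m$.} Let $m>e_0$. Since $U^{m+e+1}=pU^{m+1}$, the kernel of $p:\gr^m\to\gr^{m+e}$ consists of classes of $p$-torsion elements. Apply \eqref{strict} with $i=n-1$. If $l<n-1-s$, we get $\ker\rho_{m+e}=\ker\rho_m$. Otherwise
\[
\ker\rho_{m+e}\subset\ker\rho_m+\Pi_{n,l+1}(\Omega_k^1\oplus\delta k).
\]
Start from \eqref{BKkernel} at the level $J$, or at the level $p^n$ if $J=e_0$. Induction proves the case $l<n-s$ of the theorem. It also gives $P_mk\subset\Pi_{n,l}k$ for $l\ge n-s$.

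\emph{Step 3: the values of $P_m$ and $\beta_m$.} For $a\in\m$, the Steinberg relations for $\zeta$ and $\zeta+a\pi$ give $\{1+a,\zeta\}=\{1+a\pi/\zeta,-\pi(1+a)\}$. Hence for $j\ge2$ and $x\in A$,
\begin{equation}\label{zeta}
\{1+\pi^{j-1}x,\zeta\}\equiv\{1+\pi^jx,\pi\}\pmod{U^{j+1}}.
\end{equation}
The left side is killed by $p^n$. If $m>p^n$ and $l\ge n-s$, then $m=\psi^n(j)$ with $j\ge2$. Thus $\delta\,\Pi_{n,l}k\subset\ker\rho_m$. With Step 2, this gives $P_m=\Pi_{n,l}$ and $\beta_m=0$.

\emph{Step 4: a lower bound for $a_m$.} Let $l\ge n-s$, and put $j=J/p^s$ and $w=l-n+s$. Write $(Z-1)^j=\sum c_iZ^i$, and set $u_j(T)=\prod_i(1-\zeta^iT)^{c_i}$. The expansion
\[
\sum_ic_i\log(1-Z^iT)=-\sum_{r\ge1}(Z^r-1)^jT^r/r
\]
shows that $u_j\equiv1-\pi^jx_j$ modulo $\pi^{j+1}$, where $x_j$ is the rational function $\sum_{r\ge1}r^{j-1}T^r$. The Steinberg relations for the $\zeta^iT^{p^w}$ give
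\[
p^{n+w}\{u_j(T^{p^w}),T\}=0.
\]
We have $\psi^{n+w}(j)=m$. So $\ker\rho_m$ contains $F^{s+w}\alpha$, where $\alpha=x_j\dlog T$ if $j\ge2$, and $\alpha=(1-F)x_1\dlog T$ if $j=1$. In both cases $\alpha$ is a nonzero exact form. Therefore $a_m\ge s+w+1=l-n+2s+1$.

\emph{Step 5: equality.} The sum of $v_p(J)$ over $p^{n-1}\le J<p^n$ is $p^{n-1}-1$. For fixed large $l$, the lower bounds of Step 4 thus add up to
\[
(l-n+1)e+2p^{n-1}-2=(p^{n-1}-1+le)-\fd.
\]
By Theorem \ref{different}, they are equalities for large $l$.

Suppose that $a_m>b=l-n+2s+1$ for some $m>p^n$ with $l\ge n-s$. Write $m=\psi^n(j)$. As $\deg\Pi_{n,l}\le b$, we can choose $x=T^{p^i}$ such that the polynomial $\Pi_{n,l}x$ has degree $p^b$. Then $\Pi_{n,l}x\dlog T\in B_{b+1}\setminus B_b$. Put $z_0=(1+\pi^jx)^{p^n}$. By \eqref{strict},
\[
\{z_0,T\}\in p^nK_2(K)\cap U^{m+1}=p^nU^{j+1}.
\]
By \eqref{zeta}, for any $N$ the group $U^{j+1}/U^N$ is generated by $\{1+\m^{j+1},T\}$ and by symbols killed by $p^n$. So there is $z\in z_0(1+\m^{m+1})$ with $\{z,T\}\in U^N$.

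Apply the $L$-embedding $K\to K$ given by $T\mapsto T^{p^r}$, having chosen $N>m+re$. We find $\{z(T^{p^r})^{p^r},T\}\in U^N$. Its leading term at the level $m+re$ is $\pm F^r\Pi_{n,l}x\dlog T$. Hence $a_{m+re}>b+r$ for every $r$, which contradicts the equality for large $l$.
\end{proof}

\section{Appendix}

\subsection{Proofs for Section \ref{sec-exp}}\label{app1}

\begin{proof}[Proof of Lemma \ref{Steinberg}]
The lemma is classical (cf. \cite{Ka}); the use of the dilogarithm goes back to Coleman \cite{Co}. Split a tuple as $(a,b,b')$, where $b$ is a pair. Then
\begin{multline*}
\fs(a,b,b')=\fs(a)\wedge\dlog(b,b')\pm F\dlog a\wedge\fs(b)\wedge\dlog b'\\ \pm F\dlog(a,b)\wedge\fs(b').
\end{multline*}
This reduces us to $q=2$. There we have
\[
\fs(y,z)+\fs(z,y)=d\big(\ell(y)\ell(z)\big),\qquad\fs(-y,y)=d\big(\ell(y)^2/2\big).
\]
It remains to show that $\fs(1-y,y)$ is exact when $y,1-y\in\cU$. By the two identities above we may replace $y$ by $1-y$ or $1/y$. So we may assume that $y\in\fS$ and $1-y\in\fS^\times$.

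Regard $y$ and $\ell$ as variables. Let $\Lambda$ be the $p$-adic completion of $\Z_p[y,(1-y)^{-1},\ell]$, which embeds in $\Z_p[[y,\ell]]$. Put $y'=y^p\exp(-p\ell)$. Our form comes by specialization from
\[
\frac1p\log\frac{(1-y)^p}{1-y'}\,\dlog y-\frac\ell p\dlog(1-y')=dG,
\]
where $G=-\Li_2(y)+p^{-2}\Li_2(y')+p^{-1}\ell\Li_1(y')$. Expanding $\Li_2(y^p)=\Li_2(y'\exp(p\ell))$ in powers of $p\ell$ gives
\[
G=-\sum_{p\nmid r}\frac{y^r}{r^2}-\sum_{i\ge2}\frac{p^{i-2}\ell^i}{i!}\Li_{2-i}(y').
\]
Modulo $p^a$, the first sum is a polynomial divided by the unit $1-y^{p^a}$, so it lies in $\Lambda$. The second sum lies in $\Lambda$ as well. Indeed $\Li_{2-i}(y')\in\Z[y',(1-y')^{-1}]$, and for odd $p$ the numbers $p^{i-2}/i!$ are $p$-adic integers tending to $0$. Hence $G$ specializes to an element of $\fS$.
\end{proof}

\subsection{Proofs for Section \ref{sec-M}}\label{app2}

\begin{proof}[Proof of Lemma \ref{theta}]
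Put $\theta(\sum h_iF^i)=\sum_{i\ge1}ph_iF^{i-1}$. Then $\theta D=D\theta$. The group $\cH$ is generated by the $hF^i$, where $h=p^2X^jb$ or $h=H_jb$ with $b\in W$. For $i\ge1$ we have $\theta(hF^i)=phF^{i-1}$. Also $\theta(p^2X^jb)=0$, and $\theta(H_jb)=H_{pj}\sigma(b)$ for $j<e$. For $j\ge e$, the coefficients of $\theta(H_jb)$ lie in $p^2W[X]$ modulo $f^2$, by \eqref{deep}. Thus $\theta\cL^1\subset\cL^1$.

For $x\in\cL^1$ we have $\theta(\delta x)=\delta\theta(x)$ and $\theta(xFd)=xd$. The remaining generators of $\cL^2$ are the $(Dh)d$ with $h$ as above. These equal $j\delta Dh$, by \eqref{gens}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{length}]
Discard all terms of weight at least $w$, and take $N=\infty$. Then $\cF^1=(\m_L^e)^{2w}$, and we must find the index of $D\cH$ in it. Indices of lattices are measured by length and may be negative.

Put $S=W[X]/(f^2)$ and $S^w=\bigoplus_{i<w}SF^i$. The map $S\to\mathcal O_L^2$, $h\mapsto(\pi h'(\pi),h(\pi))$, is injective with cokernel of length $e+\fd$. So $D$ identifies $S^w[1/p]$ with $\cF^1[1/p]$, and
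\begin{equation}\label{index}
[\cF^1:DS^w]=\sum_{i<w}(ie+\fd-e).
\end{equation}

Let $G=W[X,X^{ep}/p]=W[X,f^p/p]$. Let $G_2$ be the ideal of those elements of $G$ that are divisible by $f^2$ in $W[1/p][X]$. Then $G_2=f^2W[X]+(f^p/p)G$ and $G/G_2=S$. Since $\varphi(f)\in pG$, $f\equiv-pu\pmod{X^e}$ and $p\ge3$, we have
\begin{equation}\label{G2}
\varphi(G_2)\subset p^2G,\qquad G_2\subset p^2W[X]\pmod{X^e}.
\end{equation}
Define a right $W$-linear automorphism of $\bigoplus_{i<w}W[1/p][X]F^i$ by
\[
\Phi\Big(\sum h_iF^i\Big)=\sum\big(h_i-p^{-2}\varphi(h_{i-1})\big)F^i.
\]
Put $\widetilde\cH=\Phi^{-1}(G^w)$. It contains $\cH$, because $\Phi\cH$ is spanned by
\begin{equation}\label{PhiH}
p^2X^jF^i-X^{pj}F^{i+1}\quad(j\ge0)\qquad\text{and}\qquad p^{\epsilon(j)}X^jF^i\quad(j\ge1).
\end{equation}

Let $h\in\widetilde\cH$, and suppose that $h_0,\dots,h_{i-1}$ are divisible by $f^2$. By \eqref{G2} and induction, they lie in $G_2$ and $h_i\in G$. Moreover every element of $G$ occurs as such an $h_i$. So the map $\widetilde\cH\to S^w[1/p]$ has kernel $G_2^w$, and its image is a lattice of index $0$ relative to $S^w$. By \eqref{index}, it remains to show that
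\[
G^w/(\Phi\cH+\Phi G_2^w)
\]
has length $(e+1)w+O(1)$.

The elements of $X^eW[X]F^i$ vanish in this quotient by \eqref{PhiH}. So do those of $(X^{ep}/p)GF^i$, since by \eqref{deep} their images under $\Phi^{-1}$ have coefficients in $p^2W[X]$ modulo $f^2$. We may therefore discard all monomials of degree at least $e$. By \eqref{G2}, $\Phi G_2^w$ is then contained in $\Phi\cH$. So the quotient is that of $(W[X]/X^e)^w$ by the elements \eqref{PhiH}.

The constant terms contribute length $2w$. The other monomials fall into chains $(X^{jp^r}F^{i+r})_{0\le r<\epsilon(j)}$ with $j<e$ prime to $p$. A chain whose weights all lie in $[0,w)$ contributes a cyclic module of length $\epsilon(j)$. The remaining chains contribute $O(1)$. Finally $\sum_{j<e,\,p\nmid j}\epsilon(j)=e-1$. The total is $(e+1)w+O(1)$, as required.
\end{proof}

\end{document}
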